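\documentclass[aps,a4paper]{revtex4}
\usepackage{amssymb,amsmath}
\begin{document}
\title{Exact Aharonov-Bohm scattering of a fermion field by a planar acoustic black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the scattering problem for a massive Dirac field in the draining bathtub spacetime, a toy model of a rotating black hole, for arbitrary circulation $C$ and draining $D>0$. The scattering matrix is obtained at every frequency in terms of convergent continued fractions. We show that the forward singularity of the cross section is exactly that of an Aharonov-Bohm flux $C\omega$. Near the mass threshold the scattering matrix reduces to Gamma functions, with no restriction on the couplings, and it oscillates log-periodically in the momentum precisely when $M^2D^2+2M|C|>1$. For small couplings the cross section is the known one of the scalar field times a Mott factor. This corrects the existing result for fermions: the massless cross section vanishes at zero frequency and does not tend to a constant.
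\end{abstract}

\maketitle

\section{Introduction}

Analog gravity began with Unruh's observation that sound in a transonic flow propagates as a field near an event horizon \cite{Unruh}. The simplest flow with both a horizon and an ergoregion is the draining bathtub vortex \cite{Visser}, which is described by a circulation $C$ and a draining rate $D$. Effective metrics also govern fermionic quasiparticles, as in superfluid $^3$He-A \cite{Volovik}.

A vortex also imitates the Aharonov-Bohm (AB) effect \cite{AB}, since waves passing on opposite sides of it acquire different phases. This is known for phonons \cite{Fetter} and water waves \cite{Berry}. Its gravitational counterpart is the scattering by a spinning cone \cite{GJ}.

For a massless scalar field in the draining bathtub, Dolan, Oliveira and Crispino \cite{DOC,DO} found the low-frequency cross section
\begin{equation}
\frac{d\sigma}{d\phi}\simeq\frac{\pi\omega}{2}\left(C\cot\frac{\phi}{2}-D\right)^2 ,
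\label{scalar}
\end{equation}
together with Born phase shifts for large angular momenta. The corresponding absorption length is $2\pi D$ \cite{ODC}. Corrections to AB scattering of phonons by a vortex without drain were recently studied in \cite{Furtado}.

The fermion problem was posed by Anacleto, Brito, Mohammadi and Passos \cite{ABMP}, whose work is, to our knowledge, the only previous treatment. They separated the Dirac equation, truncated it at large radius, and read off one approximate phase shift for each spinor component from Bessel functions of the first kind. No condition was imposed at the horizon. The resulting long-wavelength cross section of a massless fermion tends to $\pi C/2$ as $\omega\to0$.

In this work we keep the same toy model, solve the full radial equations with the horizon condition, and obtain four results. The first is an exact formula for the scattering matrix at all frequencies, Eq.~(\ref{exact}). The second is the singular part of the amplitude at all frequencies, Eq.~(\ref{forward}). The third is a closed form for slow massive fermions with arbitrary $MC$ and $MD$, Eqs.~(\ref{sub})--(\ref{Xthr}). The fourth is the cross section for small couplings, Eq.~(\ref{mott}), which replaces that of \cite{ABMP}. Our estimates are uniform in the angular momentum, so the limits hold for the cross section itself and not only for each partial wave.

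Several of the tools are classical. Floquet series were applied to singular potentials in \cite{FS,Buhring}, and related recurrence methods to black holes in \cite{Leaver,MST}. Horizon-regular coordinates were used for Dirac scattering by a Schwarzschild black hole in \cite{DL}. Log-periodic behavior is a known feature of attractive inverse-square potentials \cite{Case}, including those with an AB flux \cite{ASV} or with absorption \cite{PBO}. In those models it involves a free short-distance parameter. Here the horizon fixes that parameter, and we compute it.

Section~\ref{II} describes the background. Section~\ref{III} contains the solution of the Dirac equation, the cross sections and the comparison with the scalar field. We conclude in Sec.~\ref{IV}. A comparison estimate is proved in the Appendix.

\section{Rotating acoustic black hole}
\label{II}

With unit speed of sound, the flow $\vec v=(C\hat\phi-D\hat r)/r$ defines the line element
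\begin{equation}
ds^2=dt^2-\left(dr+\frac{D}{r}dt\right)^2-\left(r\,d\phi-\frac{C}{r}dt\right)^2 .
\label{metric}
\end{equation}
We take $D>0$ and any real $C$. The horizon lies at $r=D$ and the ergosphere at $r_e=\sqrt{C^2+D^2}$. The coordinates in (\ref{metric}) are regular across the future horizon. For a field of mass $M\ge0$ and frequency $\omega>M$ we write
\begin{equation}
f=1-\frac{D^2}{r^2},\quad N^2=1-\frac{r_e^2}{r^2},\quad k=\sqrt{\omega^2-M^2},\quad
\alpha=C\omega,\quad \beta=D\omega,\quad B=\frac{C}{D}.
\end{equation}
Our $\beta$ is that of \cite{DO}; in \cite{ABMP} this letter denotes $CM$. The letter $K$ stands for positive constants that may change from line to line.

\section{Dirac field in the draining bathtub background}
\label{III}

\subsection{Radial equations and horizon condition}

We choose the triad $e^0=dt$, $e^i=dx^i-v^idt$ and the matrices $\gamma^{(0)}=\sigma_3$, $\gamma^{(1)}=i\sigma_2$, $\gamma^{(2)}=-i\sigma_1$. The spin connection enters the Dirac operator only through the divergences of the frame vectors and through $\eta_{ab}e^a\wedge de^b$. These are proportional to $\nabla\cdot\vec v$ and $\nabla\times\vec v$, which vanish for $r>0$. The Dirac equation is therefore
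\begin{equation}
i\partial_t\Psi=\left(\vec\sigma\cdot\vec p+M\sigma_3+\vec v\cdot\vec p\,\right)\Psi,\qquad \vec p=-i\nabla .
\end{equation}
Let $\Psi=e^{-i\omega t}\big(\psi_1e^{i\ell\phi},\,\psi_2e^{i(\ell+1)\phi}\big)^T$, where $\ell=j-1/2$ is an integer. The pair $\psi=(\psi_1,\psi_2)^T$ obeys
\begin{align}
-i\left(\partial_r+\frac{\ell+1}{r}\right)\psi_2+\frac{C\ell+iDr\partial_r}{r^2}\,\psi_1&=(\omega-M)\psi_1,\nonumber\\
-i\left(\partial_r-\frac{\ell}{r}\right)\psi_1+\frac{C(\ell+1)+iDr\partial_r}{r^2}\,\psi_2&=(\omega+M)\psi_2 .
\label{rad}
\end{align}
These equations conserve the flux $\mathcal J=r\,\psi^\dagger(\sigma_1-D/r)\psi$. They are also invariant under the reflection
\begin{equation}
\psi_1\leftrightarrow\psi_2,\qquad (j,C,M)\to(-j,-C,-M).
\label{reflect}
\end{equation}

In terms of $\chi_\pm=\psi_1\pm\psi_2$, only the equation for $\chi_+$ is singular at the horizon:
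\begin{equation}
(r-D)\chi_+'=\rho\,\chi_++\mathrm{const}\cdot\chi_-+O(r-D),\qquad \rho=-\frac12+i(\beta-Bj).
\end{equation}
Since $\rho$ is never an integer, there is one analytic solution and one with $\psi_1\sim(r-D)^\rho$. The physical solution is the analytic one. It has $\chi_-(D)\neq0$, because otherwise $\chi_+(D)=0$ and the solution vanishes. Hence $\mathcal J=-D|\chi_-(D)|^2<0$.

A real form of (\ref{rad}) follows from the substitution
\begin{equation}
\psi=r^{-1/2}f^{-1/4}e^{i\vartheta}e^{\eta\sigma_1/2}\begin{pmatrix}F_0\\ iG_0\end{pmatrix},\qquad
\tanh\eta=\frac Dr,\qquad \vartheta'=\frac{D}{r}\,w,
\label{boost1}
\end{equation}
where $w=(\omega-Cj/r^2)/f$. With $\tilde M=M-C/2r^2$ it gives
\begin{equation}
F_0'=\frac{j}{r\sqrt f}F_0-\left(w+\frac{\tilde M}{\sqrt f}\right)G_0,\qquad
G_0'=-\frac{j}{r\sqrt f}G_0+\left(w-\frac{\tilde M}{\sqrt f}\right)F_0 .
\label{real}
\end{equation}
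Up to the factor $r^{-1/2}f^{-1/4}$, these are the first-order equations of \cite{ABMP}. The flux is now $\mathcal J=-2\,\mathrm{Im}(\bar F_0G_0)$. For the physical solution $|F_0|^2+|G_0|^2\to|\mathcal J|$ at the horizon. The function $w$ drops out of the derivative of this norm, so that
\begin{equation}
|F_0|^2+|G_0|^2\le|\mathcal J|\exp\left[2\int_D^r\left(\frac{|j|}{r'}+|\tilde M|\right)\frac{dr'}{\sqrt f}\right]\le e^{K|j|}|\mathcal J| .
\label{apriori}
\end{equation}
The last inequality holds at any fixed $r$ for bounded $M$, with $K$ independent of $j$ and $\omega$.

At large $r$ the system (\ref{real}) differs from the free one by $O(r^{-2})$, and $\vartheta=\beta\ln r+\mathrm{const}+o(1)$. Up to normalization the physical solution thus behaves as
\begin{equation}
\psi_1\simeq r^{i\beta}\big[H^{(2)}_\ell+S_jH^{(1)}_\ell\big](kr),\qquad
\psi_2\simeq \frac{ik}{\omega+M}\,r^{i\beta}\big[H^{(2)}_{\ell+1}+S_jH^{(1)}_{\ell+1}\big](kr).
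\label{Sdef}
\end{equation}
The same number $S_j=e^{2i\delta_j}$ appears in both components. It is invariant under (\ref{reflect}), and $\mathcal J<0$ gives $|S_j|<1$. The observables are
\begin{equation}
f_\omega(\phi)=\frac{1}{\sqrt{2\pi ik}}\sum_j(S_j-1)e^{i\ell\phi},\qquad
\frac{d\sigma}{d\phi}=|f_\omega|^2,\qquad
\sigma_{\rm abs}=\frac1k\sum_j\big(1-|S_j|^2\big).
\label{obs}
\end{equation}
As usual in AB scattering, the first sum is a distribution, which we consider for $0<\phi<2\pi$.

\subsection{The exact scattering matrix}
\label{sec:exact}

Equations (\ref{rad}) have no finite singular point in $|r|>D$. They are invariant under the map $T:\psi(r)\mapsto\sigma_3\psi(e^{i\pi}r)$. By Liouville's formula, the determinant of two solutions is $r^{2i\beta-1}$ times an even function, so $\det T=e^{-2\pi\beta}$. We may therefore write the eigenvalues of $T$ as $e^{i\pi\sigma}$ with $\sigma=i\beta\pm\nu$. Suppose first that $\nu$ is not an integer. Each eigenvector is then a Floquet solution
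\begin{equation}
\psi_1=\sum_{n\ \rm even}c_nr^{\sigma+n},\qquad \psi_2=\sum_{n\ \rm odd}c_nr^{\sigma+n},
\label{laurent}
\end{equation}
convergent in $|r|>D$. With $e_n=(-1)^n$, substitution in (\ref{rad}) gives a single three-term recurrence,
\begin{gather}
a_nc_{n+1}+b_nc_n+d_nc_{n-1}=0,\label{rec}\\
a_n=iC\left(j+\frac{e_n}{2}\right)-D(\sigma+n+1),\qquad b_n=\sigma+n+\frac12-e_nj,\qquad d_n=-i(\omega+e_nM).\nonumber
\end{gather}
The ratios $R_n=c_n/c_{n-1}$ and $L_n=c_n/c_{n+1}$ obey
\begin{equation}
R_n=\frac{-d_n}{b_n+a_nR_{n+1}},\qquad L_n=\frac{-a_n}{b_n+d_nL_{n-1}} .
\label{cf}
\end{equation}
For large positive $n$ the first map is a contraction of the discs $|R|\le2(\omega+M)/n$. For large negative $n$ the second is a contraction of the disc $|L|\le2D$. Iterating them therefore defines two convergent continued fractions.

These continued fractions give the tails of (\ref{laurent}). Indeed, the Casoratian $\mathcal C_n=c_n\tilde c_{n+1}-c_{n+1}\tilde c_n$ of two solutions satisfies $a_n\mathcal C_n=d_n\mathcal C_{n-1}$. If it is not zero, then up to powers of $n$ it has size $(k/D)^n/n!$ as $n\to+\infty$, and it grows factorially as $n\to-\infty$. At $+\infty$, the continued-fraction solution has size $k^n/n!$ and the Laurent coefficients decay faster than any geometric sequence. At $-\infty$, both grow at most geometrically. Their Casoratian must thus vanish at each end.

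The exponent $\nu$ is consequently found by matching the two tails,
\begin{equation}
a_0R_1+b_0+d_0L_{-1}=0 ,
\label{char}
\end{equation}
where another index is used if $c_0=0$. Conversely, every root of (\ref{char}) yields a convergent solution (\ref{laurent}).

Let $\sigma=i\beta+\nu$. Iterating (\ref{cf}) once gives
\begin{align}
R_n&=\frac{i(\omega+e_nM)}{n+\nu+\frac12-e_n(j-iMD)+O(1/n)},&& n\to+\infty,\nonumber\\
L_n&=D\left[1+\frac{1+\rho+e_n(j+iMD-iB/2)}{n}+O(n^{-2})\right],&& n\to-\infty .
\end{align}
The alternating terms cancel in the product of two successive ratios. Hence, as $m\to\infty$,
\begin{equation}
\frac{c_{2m}}{c_{2m-2}}=-\frac{k^2\,[1+O(m^{-2})]}{4m(m+\nu)},\qquad
\frac{c_{-2m}}{c_{-2m+2}}=D^2\left[1-\frac{1+\rho}{m}+O(m^{-2})\right].
\end{equation}
It follows that the limits
\begin{equation}
P=\lim_{m\to\infty}\left(-\frac{4}{k^2}\right)^m m!\,\Gamma(m+1+\nu)\,c_{2m},\qquad
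Q=\lim_{m\to\infty}D^{-2m}m^{1+\rho}c_{-2m}
\label{PQ}
\end{equation}
exist and are reached with errors $O(1/m)$. Moreover $P\ne0$, since $d_n\neq0$ prevents the series from terminating upward.

The constant $Q$ measures the singularity at the horizon. The terms with $n\geq0$ in (\ref{laurent}) are regular there, and the $O(1/m)$ corrections to the others are summable because $\mathrm{Re}\,\rho=-1/2$. Comparison with the binomial series gives
\begin{equation}
\psi_1=D^{\sigma}Q\,\Gamma(-\rho)\left(1-\frac{D^2}{r^2}\right)^{\rho}+O(1),\qquad r\to D^+ .
\label{hor}
\end{equation}

The constant $P$ determines the far field. Put $r=e^{\pm i\pi/2}y$ with $y\to\infty$. The terms of the series for $(ky/2)^{-\nu}I_\nu(ky)$ have moduli adding up to $O(y^{-1/2-\mathrm{Re}\,\nu}e^{ky})$, which is the order of the sum itself. Thus the $O(1/m)$ corrections and the negative powers in (\ref{laurent}) are negligible, and on both imaginary half-axes
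\begin{equation}
\psi_1\simeq P\,(2/k)^{\nu}\,r^{i\beta}J_\nu(kr).
\label{far}
\end{equation}
By the standard theory of an irregular singular point of rank one \cite{Olver}, there are two solutions whose upper components behave as $r^{i\beta-1/2}e^{\pm ikr}$ throughout $|\arg r|\le\pi/2$. Each of them dominates on one of the half-axes. Equation (\ref{far}) therefore fixes both coefficients, and it holds on the positive real axis as well.

We label the two Floquet solutions by $\pm$, according to $\sigma=i\beta\pm\nu$. By (\ref{hor}), the physical solution is $D^{-\nu}Q_-\psi^+-D^{\nu}Q_+\psi^-$. By (\ref{far}), its upper component is asymptotically proportional to $r^{i\beta}(J_\nu-XJ_{-\nu})$, with $X$ given below. Comparing with (\ref{Sdef}), we obtain the exact result
\begin{equation}
S_j=(-1)^\ell\,\frac{e^{-i\pi\nu}-X}{1-e^{-i\pi\nu}X},\qquad
X=\left(\frac{kD}{2}\right)^{2\nu}\frac{P_-Q_+}{P_+Q_-} .
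\label{exact}
\end{equation}
The value $X=\infty$ is allowed. The formula is unchanged under $\nu\to-\nu$ and $\nu\to\nu+2$, so any root of (\ref{char}) may be used.

It remains to consider integer $\nu$. The function $\cos\pi\nu=e^{\pi\beta}\,\mathrm{tr}\,T/2$ is analytic in $(\omega,C,D,M)$, and its value at $\omega=M$, found in Sec.~\ref{sec:thr}, is not constant. Integer values thus occur only on a nowhere dense set of parameters. Since $S_j$ is continuous, it is given there by the limit of (\ref{exact}).

\subsection{Large angular momenta and the Aharonov-Bohm effect}
\label{sec:large}

To sum the partial waves we need estimates uniform in $j$. Outside the ergosphere we pass to the frame of the static observers and to an isothermal radius $\xi=e^x$, normalized by $\xi/r\to1$:
\begin{equation}
\begin{pmatrix}F_0\\G_0\end{pmatrix}=e^{\zeta\sigma_1/2}\begin{pmatrix}F\\G\end{pmatrix},\qquad
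\tanh\zeta=-\frac{C}{r\sqrt f},\qquad dx=\frac{N\,dr}{rf}.
\label{boost2}
\end{equation}
Using $\cosh\zeta=\sqrt f/N$ and $\zeta'=C/(r^2N^2\sqrt f)$, Eq.~(\ref{real}) becomes
\begin{gather}
F_x=\kappa F-pG,\qquad G_x=-\kappa G+qF,\label{static}\\
\kappa=j+\frac{\alpha}{N^2},\qquad
p,q=\frac{r\sqrt f}{N^2}\left[\omega\pm N\left(M+\frac{Cr_e^2}{2r^4N^2}\right)\right].\nonumber
\end{gather}
The angular momentum now appears only in $\kappa$. From $\xi^2=r^2-D^2+r_e^2/2+O(r^{-2})$ we find
\begin{equation}
\frac{p_x}{p}=1+O(\xi^{-2}),\qquad pq=k^2\xi^2+\Lambda+O(\xi^{-2}),\qquad
\Lambda=r_e^2\left(M^2+\frac32k^2\right).
\end{equation}
For large $\xi$ let $z=F/\sqrt p$ and $\Phi=\kappa-p_x/2p$. Then $z_x=\Phi z-\sqrt p\,G$ and $z_{xx}=(\Phi^2+\Phi_x-pq)z$, that is,
\begin{equation}
z_{xx}=\left(\mu^2-k^2\xi^2+u\right)z,\qquad \mu^2=(\ell+\alpha)^2-\Lambda,\qquad |u|\le\frac{K|j|}{\xi^2}.
\label{bessel}
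\end{equation}
The real remainder $u$ is only linear in $j$, which is the reason for using $\xi$. At infinity $z\propto H^{(2)}_\ell(k\xi)+S_jH^{(1)}_\ell(k\xi)$.

In the Appendix we prove the following estimate. Suppose that $\mu\ge\mu_0>0$, that $k\xi_1\le\mu/8$, that $|u|\le u_1\le\mu^2/2$ for $\xi\ge\xi_1$, and that $\mathrm{Re}(\bar zz_x)\ge0$ at $\xi_1$. Then
\begin{equation}
\left|S_j-e^{i\pi(\ell-\mu)}\right|\le K\left[\frac{u_1}{\mu}+\left(\frac{4k\xi_1}{\mu}\right)^{\mu}\right],
\label{comp}
\end{equation}
where $K$ depends only on $\mu_0$.

We now check the condition at $\xi_1$. Fix $C,D,M$, and let $\omega>M$ be bounded and bounded away from zero. For $\mu\ge\mu_0$ we have $|j|\le K\mu$. There is thus a $\xi_0$, independent of $j$ and $\omega$, beyond which $|u|\le\mu^2/2$. On $\xi_0\le\xi\le\mu/8k$ the bracket in (\ref{bessel}) is then at least $\mu^2/4$. Put $h=\mathrm{Re}(\bar zz_x)$ and $I=\mathrm{Im}(\bar zz_x)=\mathcal J/2$. On this interval
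\begin{equation}
h_x\ge|z_x|^2+\frac{\mu^2}{4}|z|^2\ge\mu\sqrt{h^2+I^2},\qquad\text{so}\qquad
\frac{d}{dx}\,\mathrm{arsinh}\frac{h}{|I|}\ge\mu .
\end{equation}
By (\ref{apriori}), $\mathrm{arsinh}(h/|I|)\ge-K\mu$ at $\xi_0$. Hence $h\ge0$ from the fixed radius $\xi_*=e^K\xi_0$ up to $\mu/8k$. Equation (\ref{comp}) then gives
\begin{equation}
\left|S_j-e^{i\pi(\ell-\mu)}\right|\le K\left[\xi_1^{-2}+\left(\frac{4k\xi_1}{\mu}\right)^{\mu}\right]
\qquad\text{for all }\ \xi_*\le\xi_1\le\frac{\mu}{8k}.
\label{comp2}
\end{equation}

For large $|j|$ we choose $\xi_1=\mu/8k_{\max}$, where $k_{\max}$ is an upper bound for $k$. Expanding $\mu$, we obtain
\begin{equation}
S_j=e^{-i\pi\alpha\,\mathrm{sgn}\,j}\left(1+\frac{i\pi\Lambda}{2|j|}\right)+\epsilon_j,\qquad |\epsilon_j|\le\frac{K}{j^2}.
\label{largej}
\end{equation}
For $M>0$ this bound is uniform down to $k=0$. Equivalently,
\begin{equation}
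\delta_j=-\frac{\pi\alpha}{2}\,\mathrm{sgn}\,j+\frac{\pi\Lambda}{4|j|}+O(j^{-2}).
\end{equation}
The first term agrees with \cite{ABMP}, but the second does not. For $M=0$ the second term is $3\pi(\alpha^2+\beta^2)/8|j|$, the same as in the scalar Born result \cite{DO}.

For $0<\phi<2\pi$, and with $j$ running over positive half-integers, one has
\begin{equation}
\sum_{j>0}e^{ij\phi}=\frac{i}{2\sin(\phi/2)},\qquad \sum_{j>0}\frac{e^{ij\phi}}{j}=\ln\cot\frac\phi4+\frac{i\pi}{2}.
\end{equation}
The amplitude at any frequency is therefore
\begin{equation}
\sqrt{2\pi ik}\;e^{i\phi/2}f_\omega(\phi)=\frac{\sin\pi\alpha}{\sin(\phi/2)}
+i\pi\Lambda\left[\cos\pi\alpha\,\ln\cot\frac\phi4+\frac\pi2\sin\pi\alpha\right]+\sum_j\epsilon_je^{ij\phi}.
\label{forward}
\end{equation}
The last series converges absolutely and uniformly, and (\ref{exact}) gives each of its terms. At small angles we conclude that
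\begin{equation}
\frac{d\sigma}{d\phi}=\frac{\sin^2(\pi C\omega)}{2\pi k\,\sin^2(\phi/2)}+O\!\left(\frac1\phi\right).
\end{equation}
This is the AB cross section for a flux $C\omega$, with no smallness assumption. For $|\alpha|\ll1$ it reduces to the term $2\pi\alpha^2/k\phi^2$ found in \cite{ABMP}. When $C\omega$ is an integer the pole disappears, and (\ref{forward}) gives instead $d\sigma/d\phi\simeq(\pi\Lambda^2/2k)\ln^2\phi$.

\subsection{Long wavelengths: slow massive fermions}
\label{sec:thr}

Let $k\to0$ with $C$, $D$ and $M>0$ fixed. The couplings $\alpha_0=MC$ and $\beta_0=MD$ need not be small. The index $\mu^2$ tends to
\begin{equation}
\nu_\ell^2=\ell^2+2\alpha_0\ell-\beta_0^2 .
\end{equation}
If $\nu_\ell^2>0$, the choice $\xi_1\propto k^{-1/2}$ in (\ref{comp2}) gives
\begin{equation}
S_j\to S^0_\ell\equiv e^{i\pi(\ell-\nu_\ell)},\qquad \nu_\ell\ge0.
\label{sub}
\end{equation}
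The case $\nu_\ell=0$ is justified below. For the finitely many channels with $\nu_\ell^2\le0$ we use the exact formula (\ref{exact}).

We group the equations (\ref{rec}) into the pairs $n=2m-1,\,2m$, regarded as linear systems for $(c_{2m-1},c_{2m})$. With $s=\sigma+2m$, the determinant of the $m$th pair at $\omega=M$ is
\begin{equation}
\Delta(s)=s^2-\ell^2-2M(C\ell+iDs)=(s-i\beta_0)^2-\nu_\ell^2 .
\end{equation}
The $m$th pair is coupled to the preceding one by $d_{2m-1}=-i(\omega-M)=O(k^2)$. At $\omega=M$ the series thus terminates upward, and the exponents are the zeros $\sigma=i\beta_0\pm\nu_\ell$ of $\Delta$.

At such a zero $\Delta(\sigma+2m)=4m(m\pm\nu_\ell)$, which does not vanish for $m\ne0$ when $\nu_\ell^2\le0$. We can therefore eliminate all pairs with $m\neq0$, starting from the tails (\ref{cf}), and the result is analytic in $(\sigma,\omega)$ near that point. In particular
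\begin{equation}
\frac{c_{2m}}{c_{2m-2}}=-\frac{k^2}{\Delta(\sigma+2m)+O(k^2)}\qquad(m\ge1),
\label{upward}
\end{equation}
and the central pair has determinant $\Delta(\sigma)+O(k^2)$. Its two zeros give
\begin{equation}
\nu^2=\nu_\ell^2+O(k^2).
\end{equation}
We normalize $c_0=1$ and find $c_{-1}$ from the equation $n=0$, which is possible because $d_0\ne0$. The limits (\ref{PQ}) converge uniformly, so $P$ and $Q$ are also analytic in $(\sigma,\omega)$. It suffices to evaluate them at $\omega=M$.

Let $\ell\neq0$ and $\sigma=i\beta_0+\nu$ with $\nu=\pm\nu_\ell$. The odd equations (\ref{rec}) are solved by
\begin{equation}
c_{-2m}=(s+\ell)\,g_m,\qquad c_{-2m-1}=(Ds-iC\ell)\,g_m,\qquad s=\sigma-2m .
\end{equation}
The even equations become
\begin{equation}
4m(m-\nu)\,g_m=D^2\,[s+1-iB(\ell+1)]\,[s+2-iB\ell]\,g_{m-1}.
\end{equation}
We rescale to $g_0=1$, which does not affect $X$, and define $E_\lambda=\beta_0-B\lambda$. In terms of Pochhammer symbols,
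\begin{equation}
g_m=D^{2m}\frac{(A)_m(A')_m}{m!\,(1-\nu)_m},\qquad A=-\frac{\nu+iE_\ell}{2},\qquad A'=\frac{1-\nu-iE_{\ell+1}}{2}.
\end{equation}
Since $A+A'+\nu=-\rho$, Eqs.~(\ref{PQ}) and (\ref{upward}) yield
\begin{equation}
P=(\ell+i\beta_0+\nu)\,\Gamma(1+\nu),\qquad Q=-\frac{2\,\Gamma(1-\nu)}{\Gamma(A)\Gamma(A')} .
\label{PQthr}
\end{equation}
Writing $\nu_\ell^2=-\tau^2$ with $\tau\ge0$, we have the identity
\begin{equation}
2\beta_0(E_\ell\pm\tau)=\ell^2+(\beta_0\pm\tau)^2 .
\label{ident}
\end{equation}
Thus $E_\ell>\tau$, and both constants in (\ref{PQthr}) are nonzero.

If $\tau=0$, which requires $\ell\neq0$, this shows that $X=\exp\{2\nu[\ln kD+O(1)]\}$ with $\nu=O(k)$. Equation (\ref{exact}) then gives $S_j\to(-1)^\ell$, in agreement with (\ref{sub}). The bounds are locally uniform in $C$, so by continuity they also cover frequencies at which $\nu=0$.

If $\tau>0$, we choose the root $\nu\to-i\tau$ and obtain
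\begin{equation}
S_j=S^0_\ell+O(k^2\ln k),\qquad S^0_\ell\equiv(-1)^\ell\,\frac{e^{-\pi\tau}-X_\ell}{1-e^{-\pi\tau}X_\ell},
\label{super}
\end{equation}
where, for $\ell\neq0$,
\begin{equation}
X_\ell=\left(\frac{kD}{2}\right)^{-2i\tau}\frac{\ell+i(\beta_0+\tau)}{\ell+i(\beta_0-\tau)}\;
\frac{\Gamma(1+i\tau)^2}{\Gamma(1-i\tau)^2}\;
\frac{\Gamma\!\big(-\frac i2(E_\ell+\tau)\big)\,\Gamma\!\big(\frac12-\frac i2(E_{\ell+1}+\tau)\big)}
{\Gamma\!\big(-\frac i2(E_\ell-\tau)\big)\,\Gamma\!\big(\frac12-\frac i2(E_{\ell+1}-\tau)\big)} .
\label{Xthr}
\end{equation}
For $\ell=0$ we have $\tau=\beta_0$, and at $\omega=M$ the Floquet solution with $\sigma=0$ is the constant spinor $(1,0)^T$. It is regular at the horizon, so $Q_+=0$, while the independent solution has $Q_-\ne0$. Hence (\ref{super}) holds with
\begin{equation}
X_0=0,\qquad S^0_0=e^{-\pi MD},
\end{equation}
for any circulation.

The modulus of $X_\ell$ is elementary. We use (\ref{ident}) with $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ and $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ to find
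\begin{equation}
|X_\ell|^2=\frac{\sinh\pi(E_j-\tau)+\sinh(\pi B/2)}{\sinh\pi(E_j+\tau)+\sinh(\pi B/2)}<1 .
\end{equation}
This inequality is an independent check, since it is equivalent to $|S^0_\ell|<1$.

Both $S_j$ and $S^0_\ell$ have the form (\ref{largej}), uniformly as $k\to0$. Dominated convergence in (\ref{forward}) therefore gives
\begin{align}
2\pi k\,\frac{d\sigma}{d\phi}&=\Big|\sum_\ell(S^0_\ell-1)e^{i\ell\phi}\Big|^2+o(1),\\
k\,\sigma_{\rm abs}&=\sum_{\nu_\ell^2<0}\frac{(1-e^{-2\pi\tau})(1-|X_\ell|^2)}{|1-e^{-\pi\tau}X_\ell|^2}+o(1).
\end{align}
The first relation holds uniformly on closed subintervals of $(0,2\pi)$.

The integers with $\nu_\ell^2<0$ form an interval containing $0$. It contains no other point when $M^2D^2+2M|C|\le1$. In that case $k\,d\sigma/d\phi$ has a limit, and $k\sigma_{\rm abs}\to1-e^{-2\pi MD}$. When
\begin{equation}
M^2D^2+2M|C|>1 ,
\end{equation}
there are further absorbing channels, each with $X_\ell\neq0$. Their scattering matrices have no limit at threshold, and are asymptotically periodic in $\ln k$ with period $\pi/\tau$.

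\subsection{Long wavelengths: small circulation and draining}
\label{sec:weak}

Finally, we take $\omega r_e\to0$ with $C/D$ and $M/\omega$ fixed, which is the regime studied in \cite{ABMP}. We use units with $r_e=1$. By (\ref{reflect}) it is enough to treat $j>0$, provided that we allow $-\omega<M<\omega$.

We first control the solution under the centrifugal barrier. For $\tilde h=|F|^2-|G|^2$, Eq.~(\ref{static}) gives
\begin{equation}
\tilde h_x\ge(2\kappa-p-q)(|F|^2+|G|^2),\qquad |F|^2+|G|^2\ge\sqrt{\tilde h^2+\mathcal J^2}.
\end{equation}
For small $\omega$ and $2\le r\le j/4\omega$ we have $2\kappa-p-q\ge j$. Hence $\mathrm{arsinh}(\tilde h/|\mathcal J|)$ grows with $x$ at a rate of at least $j$. By (\ref{apriori}) it is at least $-Kj$ at $r=2$. There is thus an $r_0$, independent of $j$ and $\omega$, such that
\begin{equation}
|G|\le|F|\qquad\text{for }\ r_0\le r\le j/4\omega .
\label{cone}
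\end{equation}

For $\xi\ge\omega^{-1/2}$ we have $p=(\omega+M)\xi\,[1+O(\xi^{-2})]$, and (\ref{bessel}) holds with $K$ independent of $\omega$. Take $j\ge7/2$ and $\xi_1=j\omega^{-1/2}$. At this radius $p=O(j\omega^{1/2})$, so (\ref{cone}) gives $\mathrm{Re}(z_x/z)\ge\Phi-p>0$. Applying (\ref{comp}) with $u_1=K\omega/j$, we find that the remainder in (\ref{largej}) obeys
\begin{equation}
|\epsilon_j|\le K\omega/j^2\qquad(j\ge7/2).
\label{dom}
\end{equation}

For each fixed $j$ we use the variable phase method \cite{Calogero}. We write (\ref{static}) as $W_x=(\mathcal A_0+\mathcal A_1)W$, where $W=(F,G)^T$ and $\mathcal A_0$ is obtained by the replacements $\kappa\to j+\alpha$ and $p,q\to(\omega\pm M)\xi$. For $r\geq2$ we have $\|\mathcal A_1\|\le K(\omega/\xi+\xi^{-3})$. The system with $\mathcal A_0$ is the pure AB problem. With $y=k\xi$, its solutions are
\begin{equation}
W_Z=\sqrt{\frac{\pi\xi}{2}}\begin{pmatrix}\sqrt{\omega+M}\,Z_{\ell+\alpha}(y)\\ \sqrt{\omega-M}\,Z_{\ell+\alpha+1}(y)\end{pmatrix},\qquad Z=J,\,Y,
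\end{equation}
and $\det(W_J,W_Y)=-1$. Define $\mathsf t=\det(W_J,W)/\det(W_Y,W)$, so that $W$ is proportional to $U=W_J-\mathsf t\,W_Y$. Then
\begin{equation}
\mathsf t_x=\det(U,\mathcal A_1U),\qquad S_j=e^{-i\pi\alpha}\,\frac{1+i\mathsf t(\infty)}{1-i\mathsf t(\infty)} .
\end{equation}

Let $y_0$ be a small constant. For $r\ge r_0$ and $y\le y_0$ the factors $y^{\pm\alpha}$ are bounded. In this range $|W_J|\le Ky^j$ and $|W_Y|\le Ky^{-j}$, and the lower component of $W_Y$ dominates and is of order $y^{-j}$. Equation (\ref{cone}) then implies $|\mathsf t|\le Ky^{2j}$, and so $|U|^2\le Ky^{2j}$. For $y\ge y_0$ the spinors $W_J,W_Y$ are bounded and $\int\|\mathcal A_1\|dx=O(\omega^2)$. For any fixed large $R$ we thus have
\begin{equation}
|\mathsf t(\infty)-\mathsf t(R)|\le K\int_R^{y_0/k}\left(\frac\omega\xi+\frac1{\xi^3}\right)(k\xi)^{2j}\frac{d\xi}{\xi}+K\omega^2 ,
\label{drift}
\end{equation}
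where $\mathsf t(R)$ is the value at $\xi=R$. For $j\ge3/2$ this gives $S_j=e^{-i\pi\alpha}+O(\omega^2)$.

For $j=1/2$ the right side of (\ref{drift}) is at most $K(\omega/R^2+\omega^2|\ln\omega|)$. At fixed $R$, the physical solution converges to the analytic solution of (\ref{rad}) with $\omega=M=\ell=0$. This is again the constant spinor $(1,0)^T$. Transforming it by (\ref{boost1}) and (\ref{boost2}) gives $G/F=(C+iD)/2R+O(R^{-2})$. The small-argument forms of the Bessel functions give
\begin{equation}
\mathsf t(R)=\frac{\pi}{2}(\omega+M)R\,\frac GF+o(\omega).
\end{equation}
Letting first $\omega\to0$ and then $R\to\infty$, we find $\mathsf t(\infty)=\frac\pi4(\omega+M)(C+iD)+o(\omega)$. Together with (\ref{reflect}), this yields
\begin{equation}
S_{\pm1/2}=e^{\mp i\pi\alpha}-\frac\pi2(\omega\pm M)(D\mp iC)+o(\omega).
\label{swave}
\end{equation}

We now insert these results in (\ref{forward}). Here $\Lambda=O(\omega^2)$, and (\ref{dom}) allows us to take the limit term by term. Therefore
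\begin{align}
\sqrt{2\pi ik}\;e^{i\phi/2}f_\omega&=\frac{\pi C\omega}{\sin(\phi/2)}
-\frac\pi2\sum_\pm(\omega\pm M)(D\mp iC)\,e^{\pm i\phi/2}+o(\omega)\nonumber\\
&=\pi\left(C\cot\frac\phi2-D\right)\left(\omega\cos\frac\phi2+iM\sin\frac\phi2\right)+o(\omega).
\end{align}
Restoring $r_e$, we arrive at
\begin{equation}
\frac{d\sigma}{d\phi}=\frac{\pi\omega^2}{2k}\left(C\cot\frac\phi2-D\right)^2\left(1-\frac{k^2}{\omega^2}\sin^2\frac\phi2\right)+o(\omega r_e^2),
\label{mott}
\end{equation}
uniformly on closed subintervals of $(0,2\pi)$. In the same way (\ref{dom}) and (\ref{swave}) give
\begin{equation}
\sigma_{\rm abs}=2\pi D\,\frac{\omega}{k}\,[1+o(1)].
\end{equation}
As a check, setting $\omega=M$ in (\ref{swave}) reproduces $S^0_0$ and $S^0_{-1}$ of Sec.~\ref{sec:thr} to first order in the couplings.

Let us compare with the bosonic case. For $M=0$, Eq.~(\ref{mott}) is the scalar cross section (\ref{scalar}) multiplied by $\cos^2(\phi/2)$. The two agree at small angles, and both vanish where $\tan(\phi/2)=C/D$. The massless fermion has an additional zero in the backward direction. Its absorption length is the horizon circumference, as for the scalar field.

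Equation (\ref{mott}) differs from the result of \cite{ABMP} in two respects. For $M=0$ it vanishes linearly as $\omega\to0$, so the constant $\pi C/2$ is absent. For $C=0$ it is not isotropic, because both channels $j=\pm1/2$ are absorbed. The two calculations start from the same radial equations. The difference arises in the lowest channels, where the solution is selected at the horizon and cannot be inferred from the equation truncated at large radius.

\section{Conclusion}
\label{IV}

We have solved the scattering of a Dirac field by the draining bathtub for any mass, any circulation and any positive draining. In horizon-regular coordinates the radial problem reduces to one three-term recurrence, whose two tails encode the horizon and the far field. This gives the exact scattering matrix (\ref{exact}). At every frequency the amplitude is the AB amplitude for a flux $C\omega$, plus an explicit logarithmic term and a bounded continuous remainder.

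We have also obtained both long-wavelength limits in closed form. For slow massive fermions the AB effect remains of order one and is accompanied by absorption, with log-periodic oscillations when $M^2D^2+2M|C|>1$. For small couplings the spin enters the cross section only through the Mott factor in (\ref{mott}), and the absorption length is the horizon circumference divided by the velocity of the fermion.

The vortex with $D=0$ is not covered, since it has no horizon and needs a boundary condition at the core. It would also be interesting to continue (\ref{exact}) to complex frequencies, where its poles should describe the quasinormal and quasibound spectra.

\appendix
\section{Proof of the comparison estimate}

We prove (\ref{comp}). Let $\mathcal E$ be the bracket on its right side. Since $|S_j|<1$, we may assume that $\mathcal E$ is small.

Consider first a real solution of (\ref{bessel}) with $z\ge0$ and $z_x\ge0$ at $\xi_1$. At infinity it is a positive multiple of $\xi^{-1/2}\sin(k\xi+\theta)$, where the branch of $\theta$ is fixed by counting the zeros beyond $\xi_1$. The associated scattering coefficient is $S=e^{i(\pi\ell+2\theta-\pi/2)}$. By Sturm's comparison theorem for the Pr\"ufer angle \cite{CL}, $\theta$ is monotone in the potential and in the initial ratio $z_x/z$. It therefore lies between the phases of the Dirichlet and Neumann solutions of the pure Bessel equations of orders $\mu_\pm=(\mu^2\pm u_1)^{1/2}$.

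For an order $n$, these solutions are
\begin{equation}
J_n(y)-\frac{J_n(y_1)}{Y_n(y_1)}\,Y_n(y),\qquad J_n(y)-\frac{J_n'(y_1)}{Y_n'(y_1)}\,Y_n(y),\qquad y=k\xi,\quad y_1=k\xi_1 .
\end{equation}
The functions $J_n,J_n',Y_n,Y_n'$ have no zeros in $0<y<n$. For $n\ge\mu_0/2$ and $y_1\le n/4$, both ratios are bounded in modulus by $K(2y_1/n)^{2n}$. This follows from the power series for bounded $n$, and from Debye's expansions for large $n$ (Ref.~\cite{DLMF}, Secs.~10.8, 10.19 and 10.21). Both phases are thus
\begin{equation}
\theta=\frac\pi4-\frac{\pi n}{2}+O\!\left[(2y_1/n)^{2n}\right].
\end{equation}
The hypotheses give $\mu_\pm\ge\mu/\sqrt2$, $|\mu_\pm-\mu|\le u_1/\mu$ and $(2y_1/\mu_\pm)^{2\mu_\pm}\le(4y_1/\mu)^\mu$. Hence all real initial ratios $z_x/z\in[0,\infty]$ give values of $S$ on an arc of the unit circle within $K\mathcal E$ of $e^{i\pi(\ell-\mu)}$.

For complex data, $S$ is a M\"obius function of the initial ratio $z_x/z$, and it maps the real axis onto the unit circle. The half-plane $\mathrm{Re}(z_x/z)\ge0$ is therefore mapped onto the disc whose boundary is orthogonal to the unit circle and which meets the circle in that arc. The diameter of this disc is at most $K\mathcal E$, which proves (\ref{comp}).

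\end{document}
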